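\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\PD{\mathrm{PD}}
\def\Sp{\mathrm{Sp}}
\def\SL{\mathrm{SL}}
\def\wt#1{\widetilde{#1}}

\begin{document}

\title[Symplectic log Calabi-Yau pairs]{Dual Complexes of Symplectic log Calabi-Yau Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dual complex of an anticanonical normal crossing divisor in a closed symplectic manifold need not be a finite quotient of a sphere, so the question of Koll\'ar and Xu has a negative answer in the symplectic category. In every dimension $2n\ge 8$ we construct such divisors with maximal intersection whose dual complex is the torus $T^{n-1}$, or a disjoint union of any number of these tori. If the dimension is unrestricted and maximal intersection is not required, every finite simplicial complex occurs. The main step is to correct the first Chern class of an algebraic model by a flat torus bundle.
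\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A log Calabi-Yau pair is a manifold $X$ together with a normal crossing divisor $D=\bigcup D_i$ such that
\begin{equation}\label{lcy}
c_1(TX)=\sum_i \PD[D_i].
\end{equation}
The way the components of $D$ meet is recorded by the dual complex $\D(D)$. For projective pairs, Koll\'ar and Xu \cite[Question 4]{KX} asked whether $\D(D)$ is always a finite quotient of a sphere, as mirror symmetry predicts. They proved that its rational cohomology vanishes in all intermediate degrees. It is also known that $\D(D)$ is either connected or a pair of points.

Condition \eqref{lcy} makes sense for a normal crossing divisor in any closed symplectic manifold, and one can ask the same question there. In real dimension four Li and Mak \cite{LM} showed that a pair with connected divisor is deformation equivalent to a K\"ahler pair, and that its dual complex is a point or a circle. We know of no earlier result on the symplectic question in higher dimensions.

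Here we answer it in the negative in every dimension $2n\ge 8$. The case that matters most for mirror symmetry is that of maximal intersection, when $n$ components of $D$ meet at some point. In that case we construct closed connected pairs with
\begin{equation}\label{tori}
\D(D)\;\cong\; T^{n-1}\sqcup\dots\sqcup T^{n-1}
\end{equation}
and any prescribed positive number of tori (Theorem \ref{T.max}). Near $D$ these pairs are isomorphic to open subsets of projective manifolds, so the divisor itself is algebraic. We then show that if the dimension of $X$ is allowed to grow, \eqref{lcy} places no restriction on the dual complex: every finite simplicial complex occurs (Theorem \ref{T.all}). In both theorems \eqref{lcy} holds over the integers. We do not settle the case $2n=6$, and our examples have no bearing on the original question about projective pairs.

Both constructions start from a projective pair with the desired dual complex but the wrong first Chern class. To correct it we need to increase $c_1$. A holomorphic family of abelian varieties cannot do this, because its Hodge bundle is semipositive. A flat bundle of symplectic tori, on the other hand, can have vertical Chern number of either sign. In Section \ref{s3} we use an identity in the universal cover of $\Sp(6,\R)$ to produce flat $T^6$-bundles over closed surfaces whose first Chern class is any prescribed nonnegative multiple of the fiber.

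A flat bundle has no singular fibers, so by itself it gives no points of maximal intersection. These are supplied by a totally degenerate family of abelian varieties, described in Section \ref{s4}. In Section \ref{s5} we join the two pieces by a symplectic sum along a smooth fiber. The first Chern class of such a sum may contain a term supported in the neck, and Section \ref{s2} gives a criterion for this term to vanish. For a general complex the class to be corrected is no longer a multiple of a fiber. In Section \ref{s6} we handle it by first overshooting with a flat bundle and then removing the excess with an algebraic family of plane cubics.

Several ingredients come from earlier work. The closest is the preprint of Wu \cite{Wu}, where flat $T^{4r}$-bundles over surfaces are used to construct aspherical symplectic manifolds of positive first Chern degree. We use the same source of positivity, with different monodromy representations, since we need six dimensional fibers and exact Chern numbers. The family in Section \ref{s4} is a higher dimensional version of Schoen's fiber products \cite{Sc}, and the resolution of such products is standard, see \cite{Ha}. Without the Calabi-Yau condition, arbitrary dual complexes are well known to occur in algebraic geometry, compare \cite{KK}. For $D=\emptyset$, Fine and Panov \cite{FP} proved a universality theorem of a different kind: every finitely presented group is the fundamental group of a symplectic six-manifold with $c_1=0$.

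\section{Symplectic log Calabi-Yau pairs}\label{s1}

We use the definition of a simple normal crossing divisor given by Farajzadeh Tehrani, McLean and Zinger \cite[Definition 2.1]{FMZ}.

\begin{defn}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A {\em simple normal crossing divisor} in $X$ is a finite transverse union $D=\bigcup D_i$ of closed connected symplectic submanifolds of codimension two, such that each $D_I=\bigcap_{i\in I}D_i$ is symplectic and its symplectic orientation agrees with its orientation as an intersection. The pair $(X,D)$ is {\em log Calabi-Yau} if \eqref{lcy} holds in $H^2(X;\Z)$.
\end{defn}

\begin{defn}
The {\em dual complex} $\D(D)$ has one $(|I|-1)$-simplex for each connected component of each $D_I$, $I\ne\emptyset$, with faces determined by the inclusions $D_I\subset D_J$ for $J\subset I$. The pair has {\em maximal intersection} if $\dim\D(D)=n-1$.
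\end{defn}

\begin{ex}
A smooth projective variety with a K\"ahler form and a simple normal crossing divisor $D\in|-K_X|$ is a symplectic log Calabi-Yau pair. A toric manifold with its toric boundary has maximal intersection, and its dual complex is $S^{n-1}$.
\end{ex}

\begin{rem}\label{R.alg}
For a projective pair as in this example the following are known, see \cite[\S 4.4]{Ko} and \cite[Theorem 2]{KX}:
\begin{enumerate}[(a)]
\item $\D(D)$ is connected or consists of two points;
\item $\D(D)$ has the same dimension at every point;
\item $H^i(\D(D);\Q)=0$ for $0<i<\dim\D(D)$.
\end{enumerate}
We quote these only for comparison. All three fail for symplectic pairs of dimension eight.
\end{rem}

Throughout the paper $k=n-1$, and $T=\R^{2k}/\Z^{2k}$ carries the form $a\Omega$, where $\Omega=\sum dx_i\wedge dy_i$ and $a>0$. We write $\det TX$ for the top complex exterior power of $TX$ with respect to a compatible almost complex structure. Such structures form a contractible space, so homotopy classes of nowhere zero sections of $\det TX$ over a subset do not depend on this choice. Homotopies of nowhere zero sections are always taken through nowhere zero sections. The translation invariant sections of $\det TT$ form one homotopy class, and we denote a representative by $v$.

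\section{The first Chern class of a sum}\label{s2}

\subsection{Brief review of the symplectic sum}
Let $B\subset\C$ be the disk of radius $\varepsilon$, with coordinate $z=re^{i\theta}$. Suppose a closed symplectic manifold, possibly disconnected, contains two disjoint symplectically embedded copies of $B\times T$. The symplectic sum \cite{Go} is obtained by removing the two tori $0\times T$ and identifying what remains of the two neighborhoods by the symplectomorphism
\begin{equation}\label{glue}
(re^{i\theta},\,w)\longmapsto \big(\sqrt{\varepsilon^2-r^2}\;e^{-i\theta},\,w\big).
\end{equation}
The result is a closed symplectic manifold, and the form is unchanged outside these neighborhoods.

Over $(B\setminus 0)\times T$ the determinant bundle has the nowhere zero section
\[
\nu=\partial_\theta\wedge v .
\]
It is homotopic to $z\,(e\wedge v)$, where $e$ is a constant unit vector field on $B$. The map \eqref{glue} takes $\nu$ to $-\nu$, which is homotopic to $\nu$.

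\subsection{Standard fibers}
Let $X$ be a closed symplectic manifold with a smooth map $f:X\to\Sigma$ to a closed connected oriented surface. Assume we are given an isomorphism
\begin{equation}\label{det}
\det TX\cong f^*L
\end{equation}
for a complex line bundle $L$ on $\Sigma$.

\begin{defn}\label{D.std}
The fiber $F$ over a regular value $p$ is {\em standard} if a neighborhood of $F$ is symplectically identified with $B\times T$, with $F=0\times T$, in such a way that:
\begin{enumerate}[(i)]
\item $df$ preserves the normal orientation of $F$, and $df(e):F\to T_p\Sigma\setminus 0$ is null-homotopic;
\item under \eqref{det}, the pullback to $F$ of a nonzero element of $L_p$ is homotopic to $e\wedge v$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{L.sum}
Consider finitely many maps $f_\alpha:X_\alpha\to\Sigma_\alpha$ as above, with line bundles $L_\alpha$. In each $X_\alpha$ choose $r_\alpha\ge1$ standard fibers, all modeled on the same $(T,a\Omega)$. Match the chosen fibers in pairs, and assume that the resulting symplectic sum $X$ is connected. Then the regular fibers of the $f_\alpha$ lying outside the gluing regions all have the same class $[F]$ in $X$, and
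\[
c_1(TX)=\sum_\alpha(\deg L_\alpha-r_\alpha)\;\PD[F]\quad\text{in } H^2(X;\Z).
\]
\end{lemma}

\begin{proof}
We may take $\varepsilon$ as small as we like. Let $X_\alpha^\circ$ be the complement in $X_\alpha$ of the tubes $\{r<\varepsilon/\sqrt2\}$ around the chosen fibers. Then $X$ is the union of the $X_\alpha^\circ$ along their boundaries. The sections $\nu$ match up to homotopy, so $c_1(TX)$ is the sum of the images of the relative classes
\[
c_1(\det TX_\alpha^\circ,\nu)\in H^2(X_\alpha^\circ,\partial X_\alpha^\circ;\Z).
\]

By (i), the fibers near a chosen fiber are isotopic to $z\times T$ within $(B\setminus0)\times T$. Hence every regular fiber in $X^\circ_\alpha$ is homologous there to the torus $z\times T$ in any boundary component. The gluing identifies these tori, which proves the first statement.

Choose a section $\sigma$ of $L_\alpha$ which has only nondegenerate zeros, all at regular values, and which has a positive zero under each chosen fiber. We may assume that the fibers over the other zeros lie in the interior of $X_\alpha^\circ$. By (i) and (ii), on each boundary component $f_\alpha^*\sigma$ is homotopic to $z\,(e\wedge v)$, and so to $\nu$. The relative class is therefore dual to the zero set of $f_\alpha^*\sigma$ in $X_\alpha^\circ$. This consists of regular fibers whose signed number is $\deg L_\alpha-r_\alpha$.
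\end{proof}

\section{Flat torus bundles}\label{s3}

Let $(Y,\omega_Y)$ be a closed connected symplectic manifold and let $\rho:\pi_1(Y)\to\Sp(2d,\Z)$ be a representation. It determines a flat symplectic vector bundle $V_\rho\to Y$ and a flat torus bundle
\[
\pi:X_\rho=\big(\wt Y\times \R^{2d}/\Z^{2d}\big)/\pi_1(Y)\longrightarrow Y .
\]
The product form $\omega_Y+a\Omega$ descends to $X_\rho$, which is thus locally a symplectic product. The horizontal and vertical subspaces give a symplectic splitting $TX_\rho=\pi^*(TY\oplus V_\rho)$, so
\begin{equation}\label{c1flat}
\det TX_\rho=\pi^*(\det TY\otimes\det V_\rho).
\end{equation}

When $Y=\Sigma$ is a surface of genus $g$, the Chern number of $V_\rho$ is given by Milnor's formula \cite{Mi}. Let $\wt G$ be the universal cover of $G=\Sp(2d,\R)$ and let $\zeta_d$ generate the central subgroup $\pi_1(G)=\pi_1(U(d))\cong\Z$. If $\wt\alpha_i,\wt\beta_i\in\wt G$ are lifts of the images of the standard generators of $\pi_1(\Sigma)$, then
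\begin{equation}\label{milnor}
\prod_{i=1}^g[\wt\alpha_i,\wt\beta_i]=\zeta_d^{\,\pm c},\qquad c=\langle c_1(V_\rho),[\Sigma]\rangle .
\end{equation}
The sign does not matter to us, because we are free to reverse the orientation of $\Sigma$.

\begin{prop}\label{P.rep}
For each $j\ge1$ there are a closed oriented surface $\Sigma$ of genus $j+4$ and a representation $\rho:\pi_1(\Sigma)\to\Sp(6,\Z)$ with $\langle c_1(V_\rho),[\Sigma]\rangle=3j$.
\end{prop}

\begin{proof}
By \eqref{milnor} it suffices to write $\zeta_3^{\pm3j}$ as a product of $j+4$ commutators of elements lying over $\Sp(6,\Z)$.

\smallskip
\noindent{\bf Step 1. A commutator in rank one.} Lift the one-parameter subgroups
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-t&1\end{pmatrix}
\]
to one-parameter subgroups $A_t$ and $B_t$ of the universal cover of $\SL(2,\R)$. Put $A=A_1$, $B=B_1$ and $W=ABA$. The element $W$ lies over the rotation by $-\pi/2$. For $0\le t\le 1$ the path $A_tB_tA_t$ moves the vector $(1,0)$ along $(1-t^2,-t)$, so $W$ is the lift given by a quarter turn. Hence $W^2$ is central and $W^4=\zeta_1^{\pm1}$.

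Conjugation by this rotation takes the first one-parameter subgroup to the second, so $WAW^{-1}=B$. This is the braid relation $ABA=BAB$. For $P=BA^{-1}$ and $Q=B^{-1}A$ it gives
\[
QP=ABA^{-2},\qquad PQ=A^{-1}B^{-1}A^2,\qquad [Q,P]=QP(PQ)^{-1}=ABA^{-4}BA .
\]
Conjugating by $BA$ shows that $C=BA^2BA^{-4}$ is a commutator of elements lying over $\SL(2,\Z)$. Since $W^2=A(BA^2B)A$ is central, $C=W^2A^{-6}$. Therefore
\begin{equation}\label{rank1}
C^{2j}A^{12j}=\zeta_1^{\pm j}.
\end{equation}
By an identity of Culler \cite{Cu}, the $m$-th power of a commutator in any group is a product of $\lfloor m/2\rfloor+1$ commutators. So $C^{2j}$ is a product of $j+1$ commutators of elements lying over $\SL(2,\Z)$.

\smallskip
\noindent{\bf Step 2. Removing the unipotent factor.} Let $\SL(2,\R)$ act on each of the three planes $(x_i,y_i)$ in $\R^6$, and let $\delta$ be the induced homomorphism of universal covers. A full rotation becomes the loop of scalars in $U(3)$, whose determinant has degree $\pm3$. Thus $\delta(\zeta_1)=\zeta_3^{\pm3}$.

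In the coordinates $(x,y)\in\R^3\oplus\R^3$ consider the symplectic matrices
\[
\begin{pmatrix}I&S\\0&I\end{pmatrix},\quad S=S^{T},\qquad\text{and}\qquad \begin{pmatrix}M&0\\0&(M^{T})^{-1}\end{pmatrix},\quad M\in\SL(3,\Z).
\]
Those of the first kind form a contractible group, so they lift to a homomorphism $S\mapsto u(S)\in\wt G$, and $\delta(A_t)=u(tI)$. If $\wt M$ is any lift of a matrix of the second kind, uniqueness of lifts gives $\wt Mu(S)\wt M^{-1}=u(MSM^T)$. Hence
\[
[\wt M,u(S)]=u(MSM^T-S).
\]
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, with indices taken modulo $3$. Put $S_i=e_ie_{i+1}^T+e_{i+1}e_i^T$, and let $M_i$ send $e_{i+1}$ to $e_{i+1}+e_i$ and fix the other two basis vectors. Then $M_iS_iM_i^T-S_i=2e_ie_i^T$, so
\[
\delta(A^{12j})=u(12j\,I)=\prod_{i=1}^3\,[\wt M_i,\,u(6jS_i)].
\]
Applying $\delta$ to \eqref{rank1} now expresses $\zeta_3^{\pm3j}$ as a product of $(j+1)+3$ commutators of elements lying over $\Sp(6,\Z)$.
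\end{proof}

\begin{cor}\label{C.Pm}
For every $n\ge4$, $m\ge0$ and $a>0$ there is a closed connected symplectic $2n$-manifold $P_m$ which is a bundle $\pi:P_m\to\Sigma$ over a closed surface, such that $\det TP_m\cong\pi^*L$ with $\deg L=m$ and every fiber is standard, modeled on $(T,a\Omega)$.
\end{cor}

\begin{proof}
Take $j=m+6$ in Proposition \ref{P.rep} and add to $\rho$ a trivial representation of rank $2k-6$. Give $\Sigma$ a positive area form and let $P_m=X_\rho$. By \eqref{c1flat} we may take $L=T\Sigma\otimes\det V_\rho$, which has degree
\[
2-2(j+4)+3j=j-6=m.
\]
A flat trivialization over a small Darboux disk identifies a neighborhood of any fiber with $B\times T$. In it $\pi$ is the projection to $B$, and the pullback of an element of $L_p$ is translation invariant. So both conditions of Definition \ref{D.std} hold.
\end{proof}

\section{A totally degenerate family of tori}\label{s4}

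Let $h:S\to\P^1$ be the rational elliptic surface obtained by blowing up the nine base points of the pencil
\[
xyz=t\,(x^3+y^3+z^3).
\]
It has $K_S=h^*\O(-1)$. The fiber over $t=0$ is a reduced triangle of smooth rational curves, and the other singular fibers lie over the roots of $27t^3=1$. For $i=1,\dots,k$ put $h_i=2^ih$, so that $0$ is the only critical value shared by two of these maps. Consider their fiber product
\begin{equation}\label{Y0}
Y_0=\{\,(p_1,\dots,p_k)\in S^k\;|\;h_1(p_1)=\dots=h_k(p_k)\,\}
\end{equation}
with its projection $f_0:Y_0\to\P^1$. It is smooth away from $f_0^{-1}(0)$, because there at most one of the $h_i$ fails to be a submersion. It is the inverse image of the diagonal $\P^1\subset(\P^1)^k$ under a flat map. So it is a local complete intersection, and adjunction gives
\begin{equation}\label{KY0}
K_{Y_0}=f_0^*\,\O(-k+2(k-1))=f_0^*\,\O(k-2).
\end{equation}
The singularities over $0$ are toric. The following lemma is proved in the Appendix.

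\begin{lemma}\label{L.res}
There are a smooth projective variety $Y$ and a birational morphism $p:Y\to Y_0$, which is an isomorphism away from $f_0^{-1}(0)$ and contracts no divisor, such that for $f=f_0\circ p$:
\begin{enumerate}[(a)]
\item $E=f^{-1}(0)$ is a reduced simple normal crossing divisor, and $\D(E)$ is homeomorphic to $(S^1)^k$;
\item some divisor supported on $E$ is $p$-ample.
\end{enumerate}
\end{lemma}

\begin{prop}\label{P.Y}
We have $\det TY\cong f^*\O(2-k)$. Moreover $Y$ has a K\"ahler form for which the fiber $F$ over a general point is standard, modeled on $(T,a\Omega)$ for some $a>0$.
\end{prop}

\begin{proof}
Since $p$ contracts no divisor, $K_Y=p^*K_{Y_0}$. So \eqref{KY0} gives the first statement, with a holomorphic isomorphism.

Let $H$ be an ample line bundle on $S$. Pull back a high power of $H\boxtimes\dots\boxtimes H$ to $Y$ and twist it by the divisor of Lemma \ref{L.res}(b). The result is ample. Let $\omega$ be a K\"ahler form in its first Chern class.

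The fiber $F$ is a product of $k$ elliptic curves and is disjoint from $E$. Hence $\omega|_F$ is cohomologous to the flat product K\"ahler form $\omega_0$ that gives every factor the same area $a$. Oriented bases of the period lattices identify $(F,\omega_0)$ linearly with $(T,a\Omega)$. The forms $\omega_s=(1-s)\omega_0+s\,\omega|_F$ are all K\"ahler for the complex structure $J$ of $F$. Moser's theorem gives an isotopy $\psi_s$, starting at the identity, with $\psi_s^*\omega_s=\omega_0$. We identify $T$ with $F$ by $\psi_1$.

The differential $df$ trivializes the normal bundle of $F$ as a complex line bundle. Choose a symplectic trivialization homotopic to this one. The symplectic neighborhood theorem then gives a neighborhood $B\times T$ satisfying condition (i) of Definition \ref{D.std}.

It remains to check (ii). Using $df$ to trivialize the normal bundle, the pullback of a nonzero element of the fiber of $\O(2-k)$ becomes a nowhere zero holomorphic section $v_0$ of $\det TF$. Since $F$ is a compact complex torus, $v_0$ is translation invariant. Each $\psi_s^*v_0$ is a nowhere zero section of the determinant bundle for the $\omega_0$-compatible structure $\psi_s^*J$. So $\psi_1^*v_0$ is homotopic to $v_0$, and hence to $v$.
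\end{proof}

\section{Pairs with maximal intersection}\label{s5}

We can now assemble the pieces of the last two sections.

\begin{theorem}\label{T.max}
Let $n\ge4$, $r\ge1$ and $q\ge0$. There is a symplectic log Calabi-Yau pair $(X,D)$ of dimension $2n$, with maximal intersection, whose dual complex is homeomorphic to the disjoint union of $r$ copies of $T^{n-1}=(S^1)^{n-1}$ and $q$ points.
\end{theorem}

\begin{proof}
Take $Y$, $F$ and $a$ from Proposition \ref{P.Y}, and take $P_m$ from Corollary \ref{C.Pm} with the same $a$ and with $m=rn+q$. Let $X$ be the symplectic sum of $P_m$ with $r$ copies of $Y$, attached along $r$ distinct fibers of $P_m$. It is closed and connected.

Let $D$ consist of the $r$ copies of $E$ and of $q$ further fibers of $P_m$. For small $\varepsilon$ these lie outside the gluing regions. The form is K\"ahler near each copy of $E$, so $D$ is a symplectic simple normal crossing divisor. By Lemma \ref{L.res} its dual complex is the one stated, and in particular has dimension $n-1$.

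In Lemma \ref{L.sum} the piece $P_m$ contributes $m-r$ and each copy of $Y$ contributes $(2-k)-1$. Since $k=n-1$,
\[
c_1(TX)=\big(m-r+r(1-k)\big)\,\PD[F]=(r+q)\,\PD[F].
\]
Because $E$ is a reduced fiber, the sum of the classes of its components is the class of a nearby regular fiber. So $\sum[D_i]=(r+q)[F]$, which gives \eqref{lcy}.
\end{proof}

\begin{rem}
For $r=1$ and $q=0$ the dual complex is a torus. It is not a finite quotient of a sphere, and it violates Remark \ref{R.alg}(c). Taking $r\ge2$ violates (a), and taking $q\ge1$ violates (b).
\end{rem}

The same pieces apply to degenerations. Suppose a connected projective variety is a union of log Calabi-Yau pairs glued along their divisors, with no triple intersections. By Remark \ref{R.alg}(a) its dual graph is a chain or a cycle. In the symplectic category there is no such restriction.

\begin{cor}
Let $n\ge4$ and let $\Gamma$ be a finite connected graph with at least one edge and no loops. There is a closed symplectic $2n$-manifold with $c_1=0$ which is a symplectic sum of log Calabi-Yau pairs indexed by the vertices of $\Gamma$, along connected smooth divisors indexed by its edges.
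\end{cor}

\begin{proof}
To a vertex of valence $m$ assign $P_m$ together with $m$ of its fibers, which is a log Calabi-Yau pair. Match the fibers according to the edges. Every term in the formula of Lemma \ref{L.sum} then vanishes.
\end{proof}

\section{The general dual complex}\label{s6}

\begin{theorem}\label{T.all}
Every nonempty finite simplicial complex is isomorphic to the dual complex of a symplectic log Calabi-Yau pair.
\end{theorem}

\begin{proof}
Let $K$ be a complex with vertices $1,\dots,m$, and put $N=m+1$. We construct three smooth projective varieties $Y_1,Y_2,Y_3$, each with a simple normal crossing divisor whose dual complex is $K$. The pair will be a flat torus bundle over the last one.

\smallskip
\noindent{\bf Step 1. A toric model.} The fan of $\P^N$ contains the cone $\sigma_I$ spanned by $\{e_i\}_{i\in I}$ for every $I\subset\{1,\dots,m\}$. Perform the star subdivision at $\sigma_I$ for each minimal nonface $I$ of $K$, one after the other. Such a subdivision removes exactly the cones containing $\sigma_I$, and every new cone contains the new ray. No minimal nonface contains another, so each $\sigma_I$ is still present when its turn comes. At the end $\sigma_J$ is a cone of the fan if and only if $J$ is a face of $K$.

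Let $Y_1$ be the resulting smooth projective toric variety, and let $E_1,\dots,E_m$ be the divisors of the rays $e_1,\dots,e_m$. Their intersection $E_J$ is empty unless $J\in K$. In that case it is smooth and irreducible, of dimension $N-|J|\ge1$. We include $J=\emptyset$, with $E_\emptyset=Y_1$.

\smallskip
\noindent{\bf Step 2. A flat bundle with ample determinant.} By Proposition \ref{P.rep} there is a smooth projective curve $\Sigma$ of genus five with a representation $\rho$ into $\Sp(6,\Z)$ such that $V_\rho$ has degree three. Choose finite surjective morphisms $\alpha:Y_1\to\P^N$ and $\beta:\Sigma^N\to\P^N$. For a general $\gamma\in\mathrm{PGL}(N+1,\C)$ put
\[
Y_2=\{\,(y,c)\in Y_1\times\Sigma^N\;|\;\alpha(y)=\gamma\beta(c)\,\},
\]
and let $E_J'\subset Y_2$ be the scheme-theoretic inverse image of $E_J$.

For $J\in K$ the scheme $E_J'$ is nonempty, since $\beta$ is surjective. By Kleiman's theorem on general translates \cite{Kl} it is smooth of dimension $N-|J|$. The Fulton-Hansen theorem \cite{FH} states that if an irreducible projective variety maps to $\P^N\times\P^N$ with image of dimension greater than $N$, then the inverse image of the diagonal is connected. It applies to $E_J\times\Sigma^N$, whose image has dimension $2N-|J|>N$, and shows that $E_J'$ is connected. Thus $Y_2$ is smooth and connected, and $E'=\sum E_i'$ is a simple normal crossing divisor with dual complex $K$.

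The projection $(q_1,\dots,q_N):Y_2\to\Sigma^N$ is finite because $\alpha$ is. So for a point $c_0\in\Sigma$ the line bundle $\Lambda=\bigotimes q_i^*\O(3c_0)$ is ample. The flat bundle $V=\bigoplus q_i^*V_\rho$ has monodromy in $\Sp(6N,\Z)$, and
\[
c_1(V)=c_1(\Lambda)\quad\text{in } H^2(Y_2;\Z).
\]

\smallskip
\noindent{\bf Step 3. A family of cubics.} Choose $\ell\ge1$ so large that
\[
H=\Lambda^{\ell}\otimes K_{Y_2}^{-1}\otimes\O(-E')
\]
is very ample. Let $Y_3\subset Y_2\times\P^2$ be a general member of $|H\boxtimes\O(3)|$. By Bertini's theorem, for each $J\in K$ it meets $E_J'\times\P^2$ transversally in a nonempty connected variety $E_J''$. So $Y_3$ is smooth and connected, and $E''=\sum E_i''$ is a simple normal crossing divisor with dual complex $K$. In the adjunction formula the classes coming from $\P^2$ cancel. Omitting pullbacks from the notation, we get
\begin{equation}\label{c1Y3}
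c_1(TY_3)=c_1(TY_2)-c_1(H)=\sum_i\PD[E_i'']-\ell\,c_1(V).
\end{equation}

\smallskip
\noindent{\bf Step 4. The pair.} Give $Y_3$ a K\"ahler form. Let $\pi:X\to Y_3$ be the flat torus bundle associated with the pullback of $V^{\oplus\ell}$, and put $D_i=\pi^{-1}(E_i'')$. Locally over $Y_3$ the manifold $X$ is a symplectic product with a torus, so $D=\bigcup D_i$ is a symplectic simple normal crossing divisor. The fibers of $\pi$ are connected, so $\D(D)=K$. By \eqref{c1flat} and \eqref{c1Y3},
\[
c_1(TX)=\pi^*\big(c_1(TY_3)+\ell\,c_1(V)\big)=\sum_i\PD[D_i]. \qedhere
\]
\end{proof}

\subsection{Further directions}

Theorem \ref{T.max} leaves open the case $2n=6$, and the construction does not extend to it. For a flat $T^{2k}$-bundle over a surface of genus $g\ge1$, the Milnor-Wood inequality \cite{DT} bounds the vertical Chern number by $k(g-1)$. The degree of $L$ in Corollary \ref{C.Pm} is therefore at most $(k-2)(g-1)$, which is never positive for $k=2$.

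The manifolds in Theorem \ref{T.max} map onto surfaces of high genus with connected fibers, and we do not know whether there are simply connected examples. Finally, the pairs in Theorem \ref{T.all} do not have maximal intersection. It would be interesting to know which closed manifolds, besides spheres and tori, are dual complexes of symplectic pairs that do.

\appendix
\section{Resolving the fiber product}

We use the following facts about a toroidal embedding $U\subset Z$ without self-intersection \cite[Chapter II, \S 2]{KKMS}. A rational subdivision of its cone complex determines a proper birational toroidal morphism $Z'\to Z$, which is an isomorphism over $U$, and the strata of $Z'$ correspond to the cones of the subdivision. If these cones are unimodular, then $Z'$ is smooth and its boundary has simple normal crossings. Suppose also that they are the domains of linearity of a continuous integral piecewise linear function which is convex on each original cone. Then $Z'$ is the normalized blow-up of an ideal sheaf which is trivial on $U$.

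\begin{proof}[Proof of Lemma \ref{L.res}]
We work over a Zariski neighborhood of $0\in\P^1$ containing no other critical value of the $h_i$. The fiber $f_0^{-1}(0)$ of \eqref{Y0} is a product of $k$ triangles, and its components are smooth. Near a point at which exactly $l$ of the coordinates $p_i$ are nodes, $Y_0$ is the product of $\C^{k-l}$ with
\[
\{\,x_1y_1=\dots=x_ly_l=t\,\},
\]
where $t=f_0$. This is the affine toric variety of the cone over the unit cube $[0,1]^l\times\{1\}\subset\R^{l+1}$, and $t$ is the character given by the last coordinate. So the complement of the central fiber is a toroidal embedding without self-intersection. Its cone complex is the cone over the cubical complex $R^k$, where $R\cong S^1$ is the boundary of a triangle.

Label the vertices of $R$ by $0,1,2$. On each edge use the coordinate $s\in[0,1]$ that increases from the smaller label to the larger one. Cut each cube of $R^k$ along the hyperplanes $s_i=s_j$. This divides each $k$-cube into $k!$ unimodular simplices. These divisions agree on common faces, so they form a triangulation of $R^k$ with no new vertices.

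Let $\varphi$ be the function on $R^k$ which is affine on each simplex and takes the value $-2\sum_{i<j}w_iw_j$ at the vertex with labels $(w_1,\dots,w_k)$. At the vertices of a given cube $w_i=c_i+d_is_i$, with $d_i\in\{1,2\}$. For $s_i,s_j\in\{0,1\}$ we have $-2s_is_j=|s_i-s_j|-s_i-s_j$. Hence on that cube
\[
\varphi=\sum_{i<j}d_id_j\,|s_i-s_j|+(\text{an affine function}).
\]
So $\varphi$ is convex on each cube, and its domains of linearity there are exactly the simplices. Extend it homogeneously to the cones.

By the facts recalled above, the triangulation defines a smooth variety $Y$ which is the normalized blow-up of $Y_0$ in an ideal sheaf trivial away from $f_0^{-1}(0)$. This gives projectivity and (b). No new rays were added, so no divisor is contracted. Every ray is generated by a vector at height one, so $t$ vanishes to order one along every component of $E$. Finally, the strata of $E$ correspond to the simplices, so $\D(E)$ is the above triangulation of $R^k\cong(S^1)^k$. This proves (a).
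\end{proof}

\end{document}
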